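\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\diag}{diag}

\title{The Conductance of a Quantum Wire Determines Its Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A transport experiment on an open quantum system measures only one number at each energy, the Landauer conductance. In this paper it is shown that this function of one variable determines a scattering potential in two or more variables. First, wires with an even, separable confining potential and simple thresholds are considered. Every real bounded compactly supported potential is then determined up to translations along the wire and reflections, and in the plane the confinement is determined as well. The same uniqueness holds for a potential inside a Dirichlet strip or a rectangular wire with simple thresholds, up to an explicit finite ambiguity if the potential shares a symmetry with the cross-section. No smallness, sign or smoothness condition is imposed. The results remain true if only the current at one positive temperature is known on an arbitrarily small range of bias. In one dimension the corresponding statements are false.
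\end{abstract}

\section{Introduction}

A sample attached to two semi-infinite leads is the basic open quantum system of semiconductor physics. The leads can be replaced by transparent boundary conditions, which turns the Hamiltonian into a family of energy dependent dissipative operators on the sample. For couplings of finite rank Behrndt, Malamud and Neidhardt \cite{BMN} expressed the scattering matrix in terms of this family and pointed to the relevance of their formulas for inverse problems; see \cite{BMN2} for partial differential operators. The scattering matrix itself, however, is not what a transport experiment provides. If $p$ channels are open at the energy $E$ and $t(E)$ is the $p\times p$ transmission block, then one observes the conductance
\begin{equation*}
G(E)=\tr\bigl(t(E)^*t(E)\bigr).
\end{equation*}
Here all phases are lost and all channels are summed. The question studied in this paper is whether $G$ determines the sample.

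There are two reasons to expect a negative answer. On the line, even the complex transmission coefficient does not determine a compactly supported potential up to translation and reflection, cf.\ \cite{K,Z}. In higher dimensions the unknown depends on more variables than the data. Nevertheless the answer turns out to be positive. We consider
\begin{equation*}
H=-\frac{\partial^2}{\partial x^2}-\Delta_y+U(y)+V(x,y),\qquad x\in\R,\quad y\in\R^\nu,\quad \nu\ge1,
\end{equation*}
where $U$ is an even, separable confining potential with simple thresholds, e.g.\ $U(y)=y^2$ in the plane, and $V$ is an arbitrary real bounded function with compact support. Our main result, Theorem~\ref{soft}, states that two potentials $V$ and $\wt V$ have the same conductance at all large energies if and only if
\begin{equation}\label{mainres}
\wt V(x,y)=V(\pm x+c,\pm y_1,\dots,\pm y_\nu)
\end{equation}
for some $c\in\R$ and some choice of signs. For $\nu=1$ the function $G$ also determines $U$, see Corollary~\ref{confine}. Theorem~\ref{hard} is the counterpart for hard walls. There we obtain uniqueness for every potential which is not invariant under a symmetry of the cross-section, and at most $2^\nu$ candidates for the remaining ones. By Corollary~\ref{current} the data may be replaced by an arbitrarily short piece of one current--bias curve at positive temperature.

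The closest rigorous result known to us is due to Isozaki, Kurylev and Lassas \cite{IKL}. They recover a general manifold with cylindrical ends from the complex reflection matrix of one end at all energies, that is, from infinitely many functions including their phases. Phaseless inverse scattering in $\R^d$ is treated e.g.\ in \cite{N} with angularly resolved data and known reference scatterers. In physics the inversion of conductance data has been studied by statistical and numerical methods, see e.g.\ \cite{D,HIS,M}. We are not aware of an earlier uniqueness theorem for a potential in a straight wire from its conductance.

The proof starts from the transparent boundary conditions. Analytic continuation around the thresholds reverses these conditions in any finite set $F$ of channels. The underlying Riemann surface is well known, see \cite{C,Me}, and continuation in the energy is used in \cite{IKL} to reach the closed channels. We observe that the conductance on each sheet is determined by $G$. The main new step is a trace formula for the alternating sum of these functions over all subsets $F$ of a set $X$ of channels. If exactly two channels in $X$ are open, then at high energy only those scattering processes survive which visit each channel in $X$ exactly once. In the limit we obtain all principal minors of a convolution matrix built from a parallel projection of $V$. A version of a theorem of Loewy \cite{L} gives this projection up to a shift and a reflection, and the compactness of the support is used to align the projections in different directions.

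Section~\ref{two} introduces the wires and expresses the conductance as a trace. Section~\ref{three} contains the continuation, the trace formula and its high energy limit, and the lemma on principal minors. The uniqueness theorems are proved in Section~\ref{four}, which ends with the application to currents and with the example of a parabolic wire.\\

\noindent
{\bf Notations.} We write $\C_+$ for the open upper half-plane and $\triangle$ for the symmetric difference of sets. For an integral operator $B$, transposition and complex conjugation of the kernel give $B^t$ and $\overline B$, and $\|B\|_1$ is the trace norm. A bar over a polynomial conjugates its coefficients. The Fourier transform is $\wh f(\zeta)=\int f(z)e^{i\zeta\cdot z}\,dz$. A set is called \emph{non-null} if its outer Lebesgue measure is positive. We often use that a holomorphic function on a domain in $\C^d$ which vanishes on a non-null subset of $\R^d$ is zero. Objects which belong to a second potential $\wt V$ carry a tilde.

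\section{Quantum wires and their conductance}\label{two}

In this section we fix the class of Hamiltonians and recall the stationary description of scattering in a wire.

\subsection{Soft and hard walls}\label{wires}

Let $\nu\ge1$. The wire is $\R\times\omega$, and the transverse operator $h=-\Delta_y+U$ in $L^2(\omega)$ is of one of the following two types.
\begin{itemize}
\item[(S)] \emph{Soft walls}: $\omega=\R^\nu$ and $U(y)=U_1(y_1)+\dots+U_\nu(y_\nu)$, where each $U_j$ is real, even, continuous and tends to $+\infty$ at infinity.
\item[(H)] \emph{Hard walls}: $\omega=(0,\ell_1)\times\dots\times(0,\ell_\nu)$ and $U=0$, with Dirichlet boundary conditions.
\end{itemize}
The spectrum of $h$ is discrete and its points are called \emph{thresholds}. Throughout the paper we assume that they are simple eigenvalues,
\begin{equation*}
\mu_1<\mu_2<\dots .
\end{equation*}
For $\nu=1$ this is automatic. For $\nu\ge2$ it holds e.g.\ if $U=\sum\alpha_j^2y_j^2$ with rationally independent $\alpha_j>0$, or in case (H) if the numbers $\ell_j^{-2}$ are rationally independent. Let $\varphi_n$ be the real normalized eigenfunctions, and set
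\begin{equation*}
I_p:=(\mu_p,\mu_{p+1}),\qquad A_p:=\{1,\dots,p\}.
\end{equation*}
By $\cV$ we denote the set of real functions in $L^\infty(\R\times\omega)$ with compact support in the open set $\R\times\omega$. For $V\in\cV$ the Hamiltonian is $H=-\partial_x^2+h+V$.

\begin{defn}
Two potentials in $\cV$ are \emph{congruent} if they are related by a composition of translations $x\mapsto x+c$, the reflection $x\mapsto-x$ and \emph{transverse reflections}. The latter are the maps $y_j\mapsto-y_j$ in case (S) and $y_j\mapsto\ell_j-y_j$ in case (H).
\end{defn}

\subsection{Energy dependent boundary conditions}

Fix a bounded open set $Q=(-a,a)\times\omega_0$, $\omega_0\subset\omega$, which contains the supports of the potentials under consideration. Operators given by kernels act in $L^2(Q)$, and $[f,g]:=\int_Qfg$ is the bilinear pairing. For $\lambda\in\C_+$ let $k_n=\sqrt{\lambda-\mu_n}$ be the root in the first quadrant, and put
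\begin{equation*}
e_n^\pm:=e^{\pm ik_nx}\varphi_n(y),\qquad C_n^\pm f:=\frac1{2k_n}[e_n^\mp,f]\,e_n^\pm,\qquad C_n:=C_n^++C_n^-=C_n^t .
\end{equation*}
For a finite set $F\subset\N$ let $\kappa_n=-k_n$ if $n\in F$ and $\kappa_n=k_n$ otherwise. We define $g_F(\lambda)$ and $J_{p,F}(\lambda)$ by the kernels
\begin{equation}\label{kernels}
\sum_{n=1}^\infty\frac{i\,e^{i\kappa_n|x-x'|}}{2\kappa_n}\varphi_n(y)\varphi_n(y')
\quad\text{and}\quad
\sum_{n=1}^p\frac{e^{i\kappa_n(x-x')}}{2\kappa_n}\varphi_n(y)\varphi_n(y'),
\end{equation}
respectively. Then
\begin{equation}\label{flip}
g_F=g_\emptyset-i\sum_{n\in F}C_n,\qquad J_{p,F}=\sum_{n\le p}C_n^+-\sum_{n\in F\cap A_p}C_n .
\end{equation}
The operator $g_\emptyset$ is the compression of the free resolvent $(-\partial_x^2+h-\lambda)^{-1}$. It corresponds to the dissipative boundary conditions $\pm f_n'(\pm a)=ik_nf_n(\pm a)$ for the channel components $f_n$, which form the multichannel analogue of the quantum transmitting family in \cite{BMN}. In $g_F$ the signs of these conditions are reversed for $n\in F$.

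\begin{lem}\label{bounds}
Let $\lambda=\mu+k^2+ik$ with $\mu\in\R$ and $k>0$. Then $\|g_\emptyset\|\le k^{-1}$. If $\mu_n\le\mu$, then $\operatorname{Re}k_n\ge k$, $0<\operatorname{Im}k_n\le\frac12$ and
\begin{equation*}
\|C_n^\pm\|_1\le ae^ak^{-1}\|\varphi_n\|^2_{L^2(\omega_0)} .
\end{equation*}
Moreover, $\|\sum_{\mu_n\le\mu}\alpha_nC_n^\pm\|\le ae^ak^{-1}$ whenever $|\alpha_n|\le1$ for all $n$.
\end{lem}

\begin{proof}
The first bound holds since $\operatorname{Im}\lambda=k$. The bounds on $k_n$ follow from $\operatorname{Re}(k_n^2)\ge k^2$ and $\operatorname{Im}(k_n^2)=k$, and they give the trace norm estimate. The last operator is the compression of an orthogonal sum of integral operators in $L^2(-a,a)$ whose kernels are bounded by $e^a/2k$.
\end{proof}

In the same way $g_F$ is the compression of an orthogonal sum of compact operators whose norms tend to zero, locally uniformly in $\lambda$. Hence $g_F$ is compact and holomorphic in $\C_+$, and it continues holomorphically across each interval $I_q$. Values on $I_q$ always refer to this continuation. By \eqref{flip} and Lemma~\ref{bounds} the operator $1+g_FV$ is invertible for some $\lambda\in\C_+$. The analytic Fredholm theorem therefore shows that
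\begin{equation*}
T_F(\lambda):=V\bigl(1+g_F(\lambda)V\bigr)^{-1}=T_F(\lambda)^t
\end{equation*}
is meromorphic in $\C_+$ and across each $I_q$.

\subsection{Scattering and conductance}

Let $E\in I_p$ lie outside the discrete set where $1+g_\emptyset V$ is not invertible. The solution of $Hu=Eu$ with incoming wave $e_n^+$, $n\le p$, is
$u=e_n^+-(-\partial_x^2+h-E-i0)^{-1}T_\emptyset e_n^+$. Its flux normalized reflection and transmission coefficients are
\begin{equation*}
r_{mn}=\frac{[e_m^+,T_\emptyset e_n^+]}{2i\sqrt{k_mk_n}},\qquad
t_{mn}=\delta_{mn}+\frac{[e_m^-,T_\emptyset e_n^+]}{2i\sqrt{k_mk_n}},\qquad m,n\le p .
\end{equation*}
Since the scattering matrix is unitary, the \emph{conductance} is
\begin{equation}\label{cond}
G(E):=\sum_{m,n\le p}|t_{mn}|^2=p-\sum_{m,n\le p}|r_{mn}|^2,
\end{equation}
and incidence from the right gives the same number. We put $G(E)=0$ for $E<\mu_1$. Translations in $x$ and transverse reflections multiply $r_{mn}$ by unimodular factors, so congruent potentials have the same conductance.

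Now define the meromorphic functions
\begin{equation}\label{GpF}
G_{p,F}(\lambda):=p-\tr\bigl(T_F\,J_{p,F}\,T_{F\triangle A_p}\,J_{p,F}^t\bigr).
\end{equation}
On $I_q$ the number $i\kappa_n$ is imaginary for $n\le q$ and real for $n>q$. Thus \eqref{kernels} gives
\begin{equation}\label{conj}
\overline{g_F}=g_{F\triangle A_q},\qquad \overline{T_F}=T_{F\triangle A_q},\qquad \overline{J_{p,F}}=-J_{p,F\triangle A_q}\qquad\text{on }I_q .
\end{equation}
For $F=\emptyset$ the trace in \eqref{GpF} equals $\sum_{m,n\le p}[e_m^+,T_\emptyset e_n^+][e_m^-,T_{A_p}e_n^-]/4k_mk_n$. By \eqref{cond} and \eqref{conj} it follows that
\begin{equation}\label{physical}
G(E)=G_{p,\emptyset}(E)\qquad\text{for a.e. }E\in I_p .
\end{equation}

\section{Conductance and cycle sums}\label{three}

Let $P=(P_{ab})$ be a matrix and let $Y$ be a set of $r\ge2$ indices. The \emph{cycle sum} of $P$ over $Y$ is
\begin{equation*}
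\cyc(P;Y):=\sum P_{a_1a_2}P_{a_2a_3}\cdots P_{a_ra_1},
\end{equation*}
where the sum runs over the $(r-1)!$ cyclic orderings of $Y$. In this section we extract from $G$ the cycle sums of a family of matrices which depend linearly on $V$, and we examine to what extent cycle sums determine a matrix.

\subsection{A trace formula}

\begin{prop}\label{continuation}
If $G=\wt G$ on a non-null subset of $I_p$, then $G_{p,F}=\wt G_{p,F}$ in $\C_+$ for every finite set $F\subset\N$.
\end{prop}

\begin{proof}
For $F=\emptyset$ this follows from \eqref{physical}. By \eqref{conj} we have $G_{p,F\triangle A_q}=\overline{G_{p,F}}$ on $I_q$. Hence, if the assertion holds for $F$, then $G_{p,F\triangle A_q}$ and $\wt G_{p,F\triangle A_q}$ agree on $I_q$ and therefore in $\C_+$. Since $\{1\}=A_1$ and $\{q\}=A_q\triangle A_{q-1}$ for $q\ge2$, every finite set is reached in finitely many steps.
\end{proof}

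The next theorem is the key to the inverse problem. It is important that the remainder is uniform in the set of channels and carries the local weight of each of them.

\begin{thm}\label{trace}
Let $V\in\cV$ and $X=\{n_1<\dots<n_r\}\subset\N$ with $r\ge2$. Put $p=n_2$ and $\lambda=\mu_{n_r}+k^2+ik$. Then for $k\ge k_0$
\begin{equation}\label{traceformula}
\begin{split}
\sum_{F\subset X}(-1)^{|X\setminus F|}G_{p,F}(\lambda)={}&2i^r\sum\tr\bigl(VC_{m_1}VC_{m_2}\cdots VC_{m_r}\bigr)\\
&+O\Bigl(k^{-r-1}\prod_{n\in X}\|\varphi_n\|_{L^2(\omega_0)}^2\Bigr),
\end{split}
\end{equation}
where the sum on the right runs over the cyclic orderings $(m_1,\dots,m_r)$ of $X$. The number $k_0$ and the constant in the remainder depend only on $r$, $a$ and $\|V\|_\infty$.
\end{thm}

\begin{proof}
For $t=(t_n)\in[0,1]^X$ let $C'(t)=t_{n_1}C_{n_1}+t_{n_2}C_{n_2}$ and $C''(t)=\sum_{j\ge3}t_{n_j}C_{n_j}$. Define
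\begin{equation*}
g_1=g_\emptyset-iC'-iC'',\qquad g_2=g_{A_p}+iC'-iC'',\qquad J=J_{p,\emptyset}-C' .
\end{equation*}
Since $X\cap A_p=\{n_1,n_2\}$, it follows from \eqref{flip} that these operators equal $g_F$, $g_{F\triangle A_p}$ and $J_{p,F}$ when $t$ is the indicator function of $F\subset X$. By Lemma~\ref{bounds} their norms are $O(k^{-1})$, uniformly in $t$ and $X$. For large $k$ we therefore have $T_j:=V(1+g_jV)^{-1}=V+O(k^{-1})$, $j=1,2$, and the left hand side of \eqref{traceformula} equals
\begin{equation*}
-\int_{[0,1]^X}\frac{\partial^r}{\partial t_{n_1}\cdots\partial t_{n_r}}\tr\bigl(T_1JT_2J^t\bigr)\,dt .
\end{equation*}
We apply the product rule. The operator $J$ is affine in $t_{n_1},t_{n_2}$ and independent of the other variables. Furthermore $\partial T_j/\partial t_n=\pm iT_jC_nT_j$, with the sign $+$ for both $j$ if $n>p$. We obtain a number of terms depending only on $r$. Each is, up to a unimodular factor, the trace of a product which contains every $C_n$, $n\in X$, exactly once and whose other factors are among $T_1,T_2,J,J^t$.

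If a factor $J$ or $J^t$ remains, then by Lemma~\ref{bounds} the term has the size of the remainder in \eqref{traceformula}. Otherwise the derivatives in $t_{n_1}$ and $t_{n_2}$ fall on $J$ and $J^t$, in one of two possible ways. In the first case the terms are
\begin{equation*}
i^{r-2}\tr\bigl(T_1C_{m_1}T_1\cdots C_{m_l}T_1\;C_{n_1}\;T_2C_{m_{l+1}}T_2\cdots C_{m_{r-2}}T_2\;C_{n_2}\bigr),
\end{equation*}
where $0\le l\le r-2$ and $(m_1,\dots,m_{r-2})$ is any ordering of $\{n_3,\dots,n_r\}$. Thus each cyclic ordering of $X$ occurs exactly once. The same is true in the second case. Replacing $T_1$ and $T_2$ by $V$ causes an error of the size of the remainder, and \eqref{traceformula} follows.
\end{proof}

\subsection{The high energy limit}

Extend $V$ by zero to $\R^{1+\nu}$. For $\sigma\in\{\pm1\}^\nu$ and $s\in\Z_2^\nu=\{0,1\}^\nu$ write $\sigma y=(\sigma_jy_j)$, $\sigma^s=\prod\sigma_j^{s_j}$ and $|s|=\sum s_j$. Then $V$ is the sum of its parity components
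\begin{equation*}
V_s(x,y):=2^{-\nu}\sum_\sigma\sigma^sV(x,\sigma y).
\end{equation*}
We introduce the abelian group
\begin{equation*}
\Gamma:=\R^\nu\times\Z_2^\nu\ \text{ in case (S)},\qquad
\Gamma:=\Bigl(\prod_j\frac\pi{\ell_j}\Z\Bigr)\times\{0\}\ \text{ in case (H)},
\end{equation*}
and for a slope $\tau\in\R^\nu$ we set
\begin{equation*}
P_\tau(\gamma):=\wh{V_s}(\tau\cdot\eta,\eta),\qquad\gamma=(\eta,s)\in\Gamma .
\end{equation*}
The Hermitian matrix $(P_\tau(\gamma-\gamma'))_{\gamma,\gamma'\in\Gamma}$ is also denoted by $P_\tau$.

\begin{thm}\label{limit}
Let $V,\wt V\in\cV$ and suppose that $G=\wt G$ a.e.\ on some half-line $(E_0,\infty)$. Then $P_\tau$ and $\wt P_\tau$ have the same cycle sums for every $\tau\in(0,\infty)^\nu$.
\end{thm}

\begin{proof}
Fix $\tau$ and a set $Y\subset\Gamma$ with $r\ge2$ elements, and let $k\to\infty$. We claim that there is a vector $q=k\tau+O(1)$ and, for each $\gamma=(\eta,s)\in Y$, a channel $n=n(\gamma,k)$ such that
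\begin{equation*}
\mu_n=|q_n|^2,\qquad q_n=q+\eta+o(1),\qquad\varphi_n=c_nu_n,\quad c_n\in\R\setminus\{0\},
\end{equation*}
where, uniformly on $\omega_0$,
\begin{equation*}
u_n=\prod_j\cos\bigl(q_{n,j}y_j-\tfrac\pi2s_j\bigr)+o(1)\ \text{ in case (S)},\qquad
u_n=\prod_j\sin(q_{n,j}y_j)\ \text{ in case (H)}.
\end{equation*}
In case (H) take for $q$ a point of the lattice $\prod\frac{\pi}{\ell_j}\Z$ nearest to $k\tau$.

In case (S) take $q=k\tau$; it suffices to consider one coordinate. Let $\theta\ne0$ be an even test function and $\psi(y)=\theta(y/L)\cos(\rho y-\frac\pi2s_j)$. For fixed $L$ and large $\rho$,
\begin{equation*}
\|-\psi''+U_j\psi-\rho^2\psi\|\le(C\rho/L+C_L)\|\psi\|,
\end{equation*}
with $C$ independent of $L$. As $L$ is arbitrary, there is an eigenvalue $(\rho+o(1))^2$ whose eigenfunction has parity $s_j$. The Volterra equation for the initial value problem at $y=0$ shows that, on bounded sets, a multiple of this eigenfunction differs from the corresponding cosine or sine by $O(\rho^{-1})$. This proves the claim.

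For large $k$ the chosen channels are distinct. Let $X$ be the set of these channels and let $p$ and $\lambda$ be as in Theorem~\ref{trace}. Then $k_n=k+O(1)$ for $n\in X$. If $n,n'$ belong to $\gamma=(\eta,s)$ and $\gamma'=(\eta',s')$, then
\begin{equation*}
k_{n'}-k_n=\frac{|q_n|^2-|q_{n'}|^2}{k_n+k_{n'}}\longrightarrow\tau\cdot(\eta-\eta').
\end{equation*}
Up to $o(1)$ and exponentials whose frequencies tend to infinity, the product $u_nu_{n'}$ equals
\begin{equation*}
\prod_j\tfrac12\cos\bigl((\eta_j-\eta_j')y_j-\tfrac\pi2(s_j-s_j')\bigr)=4^{-\nu}i^{|s'|-|s|}\sum_\sigma\sigma^{s-s'}e^{i(\eta-\eta')\cdot\sigma y}.
\end{equation*}
Since the imaginary parts of the $k_n$ are bounded, the Riemann--Lebesgue lemma gives
\begin{equation}\label{entries}
\frac{[e_n^-,Ve_{n'}^+]}{c_nc_{n'}}\to2^{-\nu}i^{|s'|-|s|}P_\tau(\gamma-\gamma'),\qquad
\frac{[e_n^\pm,Ve_{n'}^\pm]}{c_nc_{n'}}\to0 .
\end{equation}
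With indices modulo $r$ we have
\begin{equation*}
\tr(VC_{m_1}\cdots VC_{m_r})=\sum_{\delta\in\{\pm\}^r}\prod_{j=1}^r\frac{[e_{m_j}^{-\delta_j},Ve_{m_{j+1}}^{\delta_{j+1}}]}{2k_{m_j}} .
\end{equation*}
By \eqref{entries} only the two constant sign vectors contribute in the limit. They give the cycle and its reverse, and the powers of $i$ cancel along each cycle. Since $\|\varphi_n\|_{L^2(\omega_0)}=O(|c_n|)$, Theorem~\ref{trace} yields
\begin{equation}\label{reconstruct}
\cyc(P_\tau;Y)=\lim_{k\to\infty}\frac{(2^{\nu+1}k)^r}{4i^r\prod_{n\in X}c_n^2}\sum_{F\subset X}(-1)^{|X\setminus F|}G_{p,F}(\lambda).
\end{equation}
The quantities $X,p,\lambda,c_n$ do not depend on $V$, and $I_p\subset(E_0,\infty)$ for large $k$. The assertion now follows from Proposition~\ref{continuation}.
\end{proof}

\subsection{Hermitian matrices with equal cycle sums}

A \emph{cut} of a Hermitian matrix $(P_{ab})_{a,b\in\Lambda}$ is a partition $\Lambda=Y\cup Y'$ with $|Y|,|Y'|\ge2$ such that the block $(P_{ab})_{a\in Y,b\in Y'}$ has rank at most one. For finite matrices the next lemma is contained in Loewy's theorem \cite{L}, see also \cite{A,HL}. We need it for infinite index sets and include a proof. The method of factoring determinants with a variable diagonal is taken from this literature.

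\begin{lem}\label{loewy}
Let $P$ and $\wt P$ be Hermitian matrices on an infinite set $\Lambda$ with the same cycle sums, and suppose that $P$ has no cut. Then, possibly after replacing $P$ by $\overline P$, there are unimodular numbers $\chi_a$ such that $\wt P_{ab}=\chi_aP_{ab}\overline{\chi_b}$ for all $a\ne b$.
\end{lem}

\begin{proof}
We may assume that both diagonals vanish. Then the principal minors are polynomials in the cycle sums and hence coincide, and $|P_{ab}|=|\wt P_{ab}|$. Call $(a,b)$ an edge if $P_{ab}\ne0$. The resulting graph is connected: an isolated vertex together with any other vertex would be one side of a cut, and in the absence of isolated vertices so would any proper component.

For an edge $e=(a,b)$ and a finite set $X\subset\Lambda\setminus\{a,b\}$ put
\begin{equation*}
N_{uv}:=P_{uv}-\frac{P_{ub}P_{av}}{P_{ab}},\qquad f_X^e(z):=\det\bigl(z_u\delta_{uv}+N_{uv}\bigr)_{u,v\in X}.
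\end{equation*}
Let $M=\diag(z_u)+P$ on $X\cup\{a,b\}$. Its minor with rows $(a,X)$ and columns $(b,X)$ is $P_{ab}f^e_X$. The Desnanot--Jacobi identity expresses $|P_{ab}|^2f^e_X\overline{f^e_X}$ through principal minors of $M$. Hence
\begin{equation}\label{ff}
f_X^e\,\overline{f_X^e}=\wt f_X^e\,\overline{\wt f_X^e}.
\end{equation}

\emph{Step 1.} We show that every finite subset of $\Lambda\setminus\{a,b\}$ lies in a finite set $X$ for which $f^e_X$ is irreducible. The directed graph of $N$ on $\Lambda\setminus\{a,b\}$ is strongly connected. Otherwise there is a partition into nonempty sets $Y,Y'$ with $N=0$ on $Y\times Y'$, and then $Y\cup\{a\}$, $Y'\cup\{b\}$ is a cut of $P$. So any finite set lies in a finite strongly connected set $X$.

Since $f^e_X$ has degree one in each variable, a nontrivial factorization would split the variables into two groups $Y,Y'$. The power series $\log\det(\delta_{uv}+w_uN_{uv})_{u,v\in X}$ would then have no monomial involving both groups. Take a shortest directed cycle in $X$ which meets $Y$ and $Y'$, and label its vertices consecutively by $1,\dots,m$ with $1\in Y$ and $m\in Y'$. A chord $u\to v$ closes the segment from $v$ to $u$ to a shorter cycle. This segment therefore does not contain the arc $m\to1$, which means $v<u$. Thus the only arcs which increase the label are $j\to j+1$, and our cycle is the only one with this vertex set. The coefficient of $w_1\cdots w_m$ is therefore $\pm N_{12}\cdots N_{m1}\ne0$, a contradiction.

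\emph{Step 2.} By \eqref{ff} and unique factorization, $\wt f_X^e$ equals $f_X^e$ or $\overline{f_X^e}$ for the sets $X$ from Step 1. If $X'\subset X$, then $f^e_{X'}$ is the coefficient of $\prod_{u\in X\setminus X'}z_u$ in $f^e_X$. Hence one of the two alternatives holds for all finite $X$. We call $e$ \emph{direct} or \emph{conjugate} accordingly, and \emph{real} if it is both. This does not depend on the orientation of $e$.

Suppose that $e=(a,b)$ is direct and $e'=(a,c)$ is conjugate, where $c\ne b$. Consider $M$ on any finite set $X\cup\{a,b\}$ with $c\in X$, and put $R=M^{-1}$ for generic real $z$. Then $R_{ab}=-P_{ab}f^e_X/\det M$, and $\vartheta:=R_{ac}R_{cb}R_{ba}$ satisfies
\begin{equation*}
\vartheta=-R_{ba}\frac{\partial R_{ab}}{\partial z_c},\qquad\overline\vartheta=-R_{ca}\frac{\partial R_{ac}}{\partial z_b}.
\end{equation*}
The first formula gives $\wt\vartheta=\vartheta$ and the second gives $\wt\vartheta=\overline\vartheta$. So $\vartheta$ is real, and by the first formula $f^e_X/\overline{f^e_X}$ does not depend on $z_c$. If $f^e_X$ is irreducible, this forces $f^e_X=\overline{f^e_X}$. Hence $e$ is real, and in the same way $e'$ is real.

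By connectedness it follows that either all edges are real, or none is real and all have the same type. After replacing $P$ by $\overline P$ if necessary, all edges are direct.

\emph{Step 3.} Consider a chordless cycle which consists of an edge $e=(a,b)$ and a path from $a$ to $b$ with nonempty set $X$ of inner vertices. Let $M_X$ be the restriction of $M$ to $X$. The function
\begin{equation*}
\frac{f^e_X}{\det M_X}=1-\frac1{P_{ab}}\sum_{u,v\in X}P_{au}(M_X^{-1})_{uv}P_{vb}
\end{equation*}
is the same for $P$ and $\wt P$. In its expansion at infinity the coefficient of $\prod_{u\in X}z_u^{-1}$ is $(-1)^{|X|}P_{ab}^{-1}$ times the product of the entries along the path. So the unimodular numbers $\wt P_{uv}/P_{uv}$ have product one along every chordless cycle. Splitting cycles along chords gives the same for all cycles, and therefore these numbers have the form $\chi_u\overline{\chi_v}$.
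\end{proof}

\begin{cor}\label{character}
Suppose in addition that $\Lambda$ is an abelian group, $P_{ab}=P(a-b)$ and $\wt P_{ab}=\wt P(a-b)$. Then there is a homomorphism $\chi$ from $\Lambda$ to the unit circle such that $\wt P=\chi P$ or $\wt P=\chi\overline P$ on $\Lambda\setminus\{0\}$.
\end{cor}

\begin{proof}
The elements $\gamma$ for which $\chi(\gamma):=\chi_{a+\gamma}/\chi_a$ is independent of $a$ form a subgroup, on which $\chi$ is a homomorphism. This subgroup contains the support of $P$, which generates $\Lambda$ since the graph is connected.
\end{proof}

\section{The inverse conductance problem}\label{four}

In order to apply Corollary~\ref{character} we have to exclude cuts. After that it remains to find out how the resulting character depends on the slope $\tau$.

\subsection{Wires with soft walls}

We now prove the main result.

\begin{thm}\label{soft}
Let the wire be of type {\rm(S)} with simple thresholds and let $V,\wt V\in\cV$. Then the following are equivalent.
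\begin{itemize}
\item[\rm(i)] $G(E)=\wt G(E)$ for a.e.\ $E$ in some half-line $(E_0,\infty)$.
\item[\rm(ii)] $V$ and $\wt V$ are congruent, that is, \eqref{mainres} holds.
\end{itemize}
\end{thm}

\begin{proof}
We have already seen that (ii) implies (i). Assume (i). By Theorem~\ref{limit} with $r=2$ and by continuity, $|P_\tau|=|\wt P_\tau|$ on $\Gamma$ for $\tau\in(0,\infty)^\nu$. In particular $V=0$ implies $\wt V=0$, so let $V\ne0$. Put $\cS=\{s:V_s\ne0\}$, let $\Sigma\subset\Z_2^\nu$ be the subgroup generated by $\cS$, and let $\Lambda=\R^\nu\times\Sigma$. Both $P_\tau$ and $\wt P_\tau$ vanish outside $\Lambda$. For a.e.\ $\tau$ none of the entire functions
\begin{equation*}
\eta\mapsto\wh{V_s}(\tau\cdot\eta,\eta),\quad s\in\cS,\qquad\quad\eta\mapsto\wh V(\tau\cdot\eta,\sigma\eta),\quad\sigma\in\{\pm1\}^\nu,
\end{equation*}
vanishes identically. We consider only such $\tau$.

\emph{Step 1. The matrix $P_\tau$ has no cut on $\Lambda$.} Suppose that $Y\cup Y'$ is a cut, and assume first that one side, say $Y$, is a null set. Take $\gamma_1=(\eta_1,s_1)\ne\gamma_2=(\eta_2,s_2)$ in $Y$. There is a nontrivial relation
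\begin{equation}\label{rows}
\alpha_1P_\tau(\gamma_1-\gamma)+\alpha_2P_\tau(\gamma_2-\gamma)=0,\qquad\gamma\in Y'.
\end{equation}
By continuity it holds on $\Lambda$, and hence on $\Gamma$. Now $P_\tau(\eta,s)=2^{-\nu}\sum_\sigma\sigma^s\,\wh{p_\sigma}(\eta)$, where the projections
\begin{equation*}
p_\sigma(y):=\int V\bigl(x,\sigma(y-\tau x)\bigr)\,dx
\end{equation*}
are nonzero by the choice of $\tau$. Fourier inversion on $\R^\nu\times\{\pm1\}^\nu$ gives
\begin{equation*}
\bigl(\alpha_1\sigma^{s_1}e^{i\eta_1\cdot y}+\alpha_2\sigma^{s_2}e^{i\eta_2\cdot y}\bigr)p_\sigma(y)=0 .
\end{equation*}
The bracket is analytic in $y$, so it vanishes for all $(y,\sigma)$. This contradicts the linear independence of distinct characters.

Assume next that both sides are non-null. Then there are $s,s'\in\Sigma$ with $s-s'\in\cS$ such that $Y$ is non-null in $\R^\nu\times\{s\}$ and $Y'$ is non-null in $\R^\nu\times\{s'\}$. Indeed, otherwise the set of layers in which $Y$ is non-null would be invariant under addition of $\cS$, hence equal to $\Sigma$, and $Y'$ would be null in every layer. The function $f=P_\tau(\cdot,s-s')$ satisfies
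\begin{equation*}
f(\eta_1-\eta_1')f(\eta_2-\eta_2')=f(\eta_1-\eta_2')f(\eta_2-\eta_1')
\end{equation*}
on a product of non-null sets, and so everywhere. In particular $f(\eta)^2=f(\eta-\eta')f(\eta+\eta')$. Letting $\eta'\to\infty$ we get $f=0$, again a contradiction.

\emph{Step 2. The projections agree up to shifts.} By Theorem~\ref{limit} and Corollary~\ref{character} we have $\wt P_\tau=\chi P_\tau$ or $\wt P_\tau=\chi\overline{P_\tau}$. The character $\chi$ is continuous on a nonempty open set, hence everywhere. Thus $\chi(\eta,s)=e^{i\eta\cdot\phi(\tau)}\sigma^s$ with $\phi(\tau)\in\R^\nu$ and some $\sigma$. There are finitely many choices for $\sigma$ and for the conjugation, so one of them occurs for all $\tau$ in a non-null set $\Theta$. The substitution $y\mapsto\sigma y$ in $V$ multiplies $P_\tau$ by $\sigma^s$, and $(x,y)\mapsto(-x,-y)$ conjugates $P_\tau$. After replacing $V$ by a congruent potential we therefore have
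\begin{equation}\label{shifted}
\wh{\wt V_s}(\tau\cdot\eta,\eta)=e^{i\eta\cdot\phi(\tau)}\,\wh{V_s}(\tau\cdot\eta,\eta),\qquad\tau\in\Theta,\ \eta\in\R^\nu,\ s\in\Z_2^\nu .
\end{equation}
Summing over $s$ gives the same relation between $\wt V$ and $V$.

\emph{Step 3. The shifts come from one translation.} The cone $Z$ of all points $\zeta=(\tau\cdot\eta,\eta)$ with $\tau\in\Theta$ is non-null in $\R^{1+\nu}$, since $(\tau,\eta)\mapsto\zeta$ is a submersion for $\eta\ne0$. Let $W_j$ and $\wt W_j$ be the homogeneous terms of degree $j$ in the Taylor series of the Fourier transforms of $V$ and $\wt V$, and let $m$ be minimal with $W_m\ne0$. Replace $\eta$ by $t\eta$ and compare the coefficients of $t^{m+1}$. At the points of $Z$ where $W_m\ne0$ this gives
\begin{equation*}
\eta\cdot\phi(\tau)=R(\zeta):=\frac{\wt W_{m+1}(\zeta)-W_{m+1}(\zeta)}{iW_m(\zeta)} .
\end{equation*}
Hence $\wh{\wt V}=e^{iR}\,\wh V$ on the connected set $\C^{1+\nu}\setminus\{W_m=0\}$. If $R$ were not a polynomial, it would have a pole on a generic complex line, and the meromorphic function $\wh{\wt V}/\wh V$ would have an essential singularity on this line. So $R$ is a polynomial. It is homogeneous of degree one and real on a non-null set, so that $R(\xi,\eta)=c\xi+b\cdot\eta$ with $c\in\R$ and $b\in\R^\nu$.

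Inserting this into \eqref{shifted} we find $\wt V_s(x,y)=V_s(x-c,y-b)$ for all $s$. For $s\in\cS$ the supports of $V_s$ and $\wt V_s$ are nonempty, compact and invariant under $y\mapsto-y$. Therefore $b=0$ and $\wt V(x,y)=V(x-c,y)$.
\end{proof}

The confinement need not be known in advance. We use the following theorem of Borg and Marchenko, see \cite{GS}: if a real locally integrable potential on $[0,\infty)$ is in the limit point case at infinity and has discrete spectrum, then it is determined by its Dirichlet and Neumann spectra.

\begin{cor}\label{confine}
Let $G$ and $\wt G$ be the conductances of two possibly different wires with simple thresholds and potentials $V$ and $\wt V$, and suppose that $G=\wt G$ a.e.\ on $\R$.
\begin{itemize}
\item[\rm(i)] The two wires have the same thresholds.
\item[\rm(ii)] If both wires are of type {\rm(S)} with $\nu=1$, then $U=\wt U$ and $V$ is congruent to $\wt V$.
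\end{itemize}
\end{cor}

\begin{proof}
Put $I_0=(-\infty,\mu_1)$ and $G_{0,\emptyset}=0$. If $I_p$ meets $\wt I_q$, then $G_{p,\emptyset}=\wt G_{q,\emptyset}$ in $\C_+$ by \eqref{physical}. Fix a large $\mu$ and let $\lambda=\mu+k^2+ik$ with $k\to\infty$. By Lemma~\ref{bounds} the two sides tend to $p$ and $q$. Hence $p=q$, which proves (i). In (ii) the sequences $\mu_1,\mu_3,\dots$ and $\mu_2,\mu_4,\dots$ are the Neumann and Dirichlet spectra on the half-line. So $U=\wt U$, and Theorem~\ref{soft} applies.
\end{proof}

\subsection{Wires with hard walls}

In case (H) we call $V$ \emph{asymmetric} if it is not invariant under any of the $2^\nu-1$ nontrivial compositions of transverse reflections. For a planar strip this means that $V$ is not mirror symmetric about the axis of the strip.

\begin{thm}\label{hard}
Let the wire be of type {\rm(H)} with simple thresholds and let $V\in\cV$. Consider all $\wt V\in\cV$ such that $\wt G=G$ a.e.\ on some half-line $(E_0,\infty)$.
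\begin{itemize}
\item[\rm(i)] If $V$ is asymmetric, then every such $\wt V$ is congruent to $V$.
\item[\rm(ii)] In all cases these potentials form at most $2^\nu$ congruence classes.
\end{itemize}
\end{thm}

\begin{proof}
We identify $\Gamma$ with a lattice in $\R^\nu$. Let $V^\sharp$ be the extension of $V$ which is even and $2\ell_j$-periodic in each $y_j$. Up to a constant factor its Fourier coefficients in $y$ are the real functions
\begin{equation*}
v_\eta(x):=\int_\omega V(x,y)\prod_j\cos(\eta_jy_j)\,dy,\qquad\eta\in\Gamma,
\end{equation*}
and $P_\tau(\eta)=\wh{v_\eta}(\tau\cdot\eta)$. Since $V$ vanishes near the walls, it is determined by the $v_\eta$ with $\eta\ne0$. By Theorem~\ref{limit} with $r=2$ the set $\cS=\{\eta\ne0:v_\eta\ne0\}=-\cS$ is the same for $V$ and $\wt V$. Hence we may assume $V\ne0$.

The set $\cS$ is not contained in a finite union of proper subspaces of $\R^\nu$. Otherwise a product of directional derivatives would annihilate $V^\sharp$, and hence the compactly supported function $V$. In particular, the group $\Lambda$ generated by $\cS$ has finite index in $\Gamma$.

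\emph{Step 1. For a.e.\ small $\tau$ the matrix $P_\tau$ has no cut on $\Lambda$.} For a.e.\ $\tau$ we have $P_\tau(\eta)\ne0$ for all $\eta\in\cS$. Up to a constant factor, $P_\tau$ is the sequence of Fourier coefficients of the bounded periodic function $p(y)=\int V^\sharp(x,y-\tau x)\,dx$. For small $\tau$ this function vanishes near the walls.

Let $Y\cup Y'$ be a cut. The corresponding block has rank at most one and square summable rows and columns, so it is a Hilbert--Schmidt matrix. Therefore $(Y+\eta)\triangle Y$ is finite for all $\eta\in\cS$, and thus for all $\eta\in\Lambda$. Since $\Lambda\cong\Z^\nu$, either one side of the cut, say $Y$, is finite, or $\nu=1$ and each side contains a half-line of $\Lambda$. Take $\eta_1\ne\eta_2$ in $Y$ and a relation \eqref{rows} between the corresponding rows. Then
\begin{equation*}
(\alpha_1e^{i\eta_1\cdot y}+\alpha_2e^{i\eta_2\cdot y})\,p(y)
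\end{equation*}
is a trigonometric polynomial in the first case. In the second case its Fourier coefficients vanish on a half-line. As this function vanishes on an open set, it is zero, in the second case by the boundary uniqueness theorem for $H^2$. Hence $p=0$, a contradiction.

\emph{Step 2.} We apply Theorem~\ref{limit} and Corollary~\ref{character}. The reflection $x\mapsto-x$ conjugates $P_\tau$. After this reflection, if necessary, $\wt P_\tau/P_\tau$ is the restriction to $\cS$ of a character of $\Lambda$ for a non-null set of $\tau$. Consider the meromorphic functions $B_\eta:=\wh{\wt v_\eta}/\wh{v_\eta}$, $\eta\in\cS$. By analytic continuation $|B_\eta|=1$ on $\R$, and
\begin{equation}\label{relation}
\prod_\eta B_\eta(\tau\cdot\eta)^{m_\eta}=1\quad\text{identically in $\tau$ whenever}\quad\sum_\eta m_\eta\eta=0,
\end{equation}
where the $m_\eta$ are integers and only finitely many are nonzero. Since $B_\eta(-\xi)=\overline{B_\eta(\xi)}$ on $\R$, the numbers $B_\eta(0)$ extend to a character $\chi:\Lambda\to\{\pm1\}$. We claim that for some $c\in\R$
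\begin{equation}\label{claim}
B_\eta(\xi)=\chi(\eta)e^{ic\xi},\qquad\eta\in\cS .
\end{equation}

Let first $\nu\ge2$ and write $B_\eta=e^{i\theta_\eta}$ on $\R$. Differentiation of \eqref{relation} in $\tau$ shows that $\eta\mapsto\theta_\eta'(\tau\cdot\eta)\eta$ extends to an additive map on $\Lambda$, and so to a linear map of $\R^\nu$. Every element of $\cS$ is an eigenvector of this map. Since $\cS$ is not covered by finitely many proper subspaces, the map is a multiple $c(\tau)$ of the identity. Thus $c(\tau)=\theta_\eta'(\tau\cdot\eta)$ for all $\eta\in\cS$. Taking two linearly independent $\eta$ we see that $c$ is constant, which gives \eqref{claim}.

Now let $\nu=1$, $\ell=\ell_1$ and $\Lambda=\eta_0\Z$ with $\eta_0>0$. By \eqref{relation} there is a meromorphic function $B$, unimodular on $\R$, such that $B_{j\eta_0}(j\eta_0\tau)=B(\tau)^j$ for $j\eta_0\in\cS$. Suppose that $B$ has a pole $\tau_0$, which is necessarily nonreal. Then $\wh{v_{j\eta_0}}$ vanishes at $j\eta_0\tau_0$ to order at least $j$ for every $j\ge1$. Put $z=e^{i\pi(y+\tau_0x)/\ell}$. For each $m\ge0$ it follows that
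\begin{equation*}
\int_\R\int_{-\ell}^{\ell}V^\sharp(x,y)\,x^mz^n\,dy\,dx=0\qquad\text{for all sufficiently large }n .
\end{equation*}
The map $(x,y)\mapsto z$ is a diffeomorphism of the cylinder $\R\times(\R/2\ell\Z)$ onto $\C\setminus\{0\}$. For some $\delta>0$ the support of $V^\sharp$ lies in the rectangle $K_+=[-a,a]\times[\delta,\ell-\delta]$ and its mirror image $K_-$. The images of $K_\pm$ are disjoint closed Jordan domains which do not contain $0$. By Runge's theorem, every function holomorphic near these images is a uniform limit on them of polynomials divisible by a prescribed power of $z$. We apply this to the function which equals $(y+\tau_0x)^l$ near $K_+$ and $0$ near $K_-$. Then $\int Vx^m(y+\tau_0x)^l=0$ for all $m,l\ge0$. So all moments of $V$ vanish, a contradiction.

Hence $B$ is entire, and it has no zeros since $B(\tau)\overline{B(\overline\tau)}=1$. Each $B_\eta$ is then a zero-free entire quotient of functions of exponential type, and so it is an exponential by Hadamard's theorem. Therefore $B'/B$ is an imaginary constant, and \eqref{claim} follows.

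\emph{Step 3.} By \eqref{claim} we have $\wt v_\eta(x)=\chi(\eta)v_\eta(x-c)$ for $\eta\in\cS$, so $\chi$ determines the congruence class of $\wt V$. There are $2^\nu$ characters $\Lambda\to\{\pm1\}$, which proves (ii).

The characters $\Gamma\to\{\pm1\}$ are exactly the factors by which compositions of transverse reflections multiply the coefficients $v_\eta$. If $V$ is asymmetric, then no nontrivial such character equals one on $\Lambda$, so the index $N$ of $\Lambda$ in $\Gamma$ is odd. Then $\eta\mapsto\chi(N\eta)$ extends $\chi$ to a character $\Gamma\to\{\pm1\}$. Hence $\wt V$ is congruent to $V$, and (i) is proved.
\end{proof}

\begin{rem}
Some restriction on $V$ at the walls is necessary. If $V=v(x)$ fills the whole cross-section, then $G(E)=\sum_{\mu_n<E}|t_v(E-\mu_n)|^2$, where $t_v$ is the one-dimensional transmission coefficient of $v$. The non-uniqueness described in \cite{K} then carries over to the wire. We do not know whether the additional candidates in Theorem~\ref{hard}~(ii) ever have the same conductance as $V$. We also make no claim of stability in Theorems~\ref{soft} and~\ref{hard}, since formula \eqref{reconstruct} involves repeated analytic continuation.
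\end{rem}

\subsection{The current at positive temperature}

Let the leads be fed by reservoirs with inverse temperature $\beta\in(0,\infty)$ and chemical potentials $E_F+v$ and $E_F$. The bias $v$ enters only through the reservoirs, so that $H$ is fixed. With $f(E)=(1+e^{\beta E})^{-1}$ the Landauer--B\"uttiker current is
\begin{equation*}
\mathcal I(v):=\frac1{2\pi}\int_\R G(E)\bigl(f(E-E_F-v)-f(E-E_F)\bigr)\,dE,
\end{equation*}
cf.\ \cite{AJPP}. Since $0\le G\le p$ on $I_p$, the function $G(E)e^{-\beta E}$ is integrable if $\tr e^{-\beta h}<\infty$. This condition always holds for hard walls and for parabolic confinement.

\begin{cor}\label{current}
Fix $\beta$ and $E_F$, and assume that $\tr e^{-\beta h}<\infty$ for the wires in question. Then Theorem~{\rm\ref{soft}}, Corollary~{\rm\ref{confine}} and Theorem~{\rm\ref{hard}} remain true if equality of the conductances is replaced by the condition that $\mathcal I(v)=\wt{\mathcal I}(v)$ for all $v$ in some nonempty open interval.
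\end{cor}

\begin{proof}
The function
\begin{equation*}
\Phi(z):=z\int_\R\frac{G(E)-\wt G(E)}{z+e^{\beta E}}\,dE
\end{equation*}
is holomorphic in $\C\setminus(-\infty,0]$, and
$2\pi(\mathcal I(v)-\wt{\mathcal I}(v))=\Phi(e^{\beta(E_F+v)})-\Phi(e^{\beta E_F})$.
Hence $\Phi$ is constant. Letting $z\downarrow0$ we find $\Phi=0$, and the Stieltjes inversion formula gives $G=\wt G$ a.e.\ on $\R$.
\end{proof}

\begin{exam}
Consider the parabolic wire
\begin{equation*}
H=-\Delta+\alpha_1^2y_1^2+\dots+\alpha_\nu^2y_\nu^2+V(x,y)\qquad\text{in }L^2(\R^{1+\nu}),
\end{equation*}
with rationally independent $0<\alpha_1<\dots<\alpha_\nu$ and $V\in\cV$. The differences $\mu_n-\mu_1$ form the additive monoid which is freely generated by $2\alpha_1,\dots,2\alpha_\nu$. The generators are its indecomposable elements, so by Corollary~\ref{confine}~(i) they are determined by $G$. Theorem~\ref{soft} and Corollary~\ref{current} now show that the current at one positive temperature, on an arbitrarily small interval of bias, determines the dimension of the wire, the frequencies $\alpha_j$, and the potential $V$ up to the transformations \eqref{mainres}.
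\end{exam}

\end{document}
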